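\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{On the self-injective dimension of group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Renault proved that a group ring $A[G]$ can be left self-injective only when $G$ is finite. We extend his theorem from dimension zero to all dimensions. If $A$ is a field or a countable commutative ring, the self-injective dimension of $A[G]$ equals its Gorenstein global dimension, for every group $G$. If $G$ is amenable and $|G|\ge\aleph_n$, it is at least $n+1$, for every ring $A$. If $G$ is locally finite of cardinality $\aleph_n$ and $A$ is left Noetherian, it is exactly $\id A+n+1$. We also prove in ZFC Holt's conjectures on the cohomological dimension and the top cohomology of locally finite groups.
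\end{abstract}

\maketitle

Rings are nonzero and have an identity, fields are commutative, and modules are left modules unless otherwise stated. The letter $n$ stands for an integer $\ge0$. We write $\id$, $\pd$, $\fd$ for injective, projective and flat dimension. For a ring $R$, $\id R$ is the injective dimension of the left module $R$, $\silp R$ is the supremum of the injective dimensions of the projective modules, and $\spli R$ is the supremum of the projective dimensions of the injective modules. We put $\cd_AG=\pd_{A[G]}A$, and $V[G]=A[G]\otimes_AV$ for an $A$-module $V$. For a complex $P$ and a module $Y$, $H^m(P;Y)$ is the cohomology of $\Hom(P,Y)$. No axiom beyond ZFC is used. Clubs, stationary sets and filtrations of modules are treated in \cite{EM} and \cite{GT}.

\section{Group rings of finite self-injective dimension}

Completing work of Connell \cite{Co}, Renault \cite[Theorem 4]{Re} showed that $\id A[G]=0$ if and only if $\id A=0$ and $G$ is finite. In particular a self-injective group algebra is quasi-Frobenius. In higher dimensions, Gedrich--Gruenberg \cite{GG} and Emmanouil \cite{Em} proved that $\silp\Z[G]=\spli\Z[G]$, and other coefficient rings are treated in \cite{DE}. These results start from a bound on all projective or all injective modules. We show that a bound on the single module $A[G]$ is enough.

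\begin{theorem}\label{t:main}
Let $G$ be an arbitrary group.
\begin{enumerate}
\item[(a)] If $A$ is a field or a countable commutative ring, then
\[\id A[G]=\silp A[G]=\spli A[G].\]
\item[(b)] Let $A$ be any ring. Let $k=\mathbb F_p$ for a prime $p$ with $pA\ne A$, or $k=\Q$ if there is no such prime. Then $\id A[G]\ge\id k[G]$.
\end{enumerate}
\end{theorem}

The common value in (a) is the Gorenstein global dimension of $A[G]$; over a field it is the Gorenstein cohomological dimension of $G$ (see \cite{DE,ET}). Some restriction on $A$ is needed in (a), since an infinite product of fields is self-injective but not quasi-Frobenius.

\smallskip
\emph{Proof of} (b). If a ring $R$ is free on both sides over a subring $S$, then injective $R$-modules are injective over $S$, and therefore
\begin{equation}\label{e:sub}
\id S\le\id R.
\end{equation}
This settles the case $k=\Q$, in which $A$ is a $\Q$-algebra.

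Let $k=\mathbb F_p$ and $\id A[G]\le n$. If a $\Z[G]$-module $N'$ is free over $\Z$, then
\[\Ext^{n+1}_{\Z[G]}(N',A[G])=\Ext^{n+1}_{A[G]}(A\otimes N',A[G])=0.\]
Passing to a syzygy gives $\Ext^{n+2}_{\Z[G]}(N,A[G])=0$ for every $N$. Let $J^0\to J^1$ be an injective resolution of the additive group of $A$, and let ${}_pJ^i$ denote the elements killed by $p$. The $J^i[G]$ are divisible, so $\RHom_{\Z[G]}(k[G],A[G])$ is represented by the complex ${}_pJ^0[G]\to{}_pJ^1[G]$. A complex of vector spaces splits, so this complex has $(A/pA)[G]$, placed in degree $1$, as a direct summand. By adjunction, for every $k[G]$-module $N$, the group $\Ext^{n+1}_{k[G]}(N,(A/pA)[G])$ is a summand of $\Ext^{n+2}_{\Z[G]}(N,A[G])=0$. Since $A/pA\neq0$, we get $\id k[G]\le n$.

\smallskip
\emph{Proof of} (a). The ring $A[G]$ is isomorphic to its opposite, and every such ring satisfies $\silp\le\spli$ \cite{DE}. As $\id\le\silp$, we need only show that $\spli A[G]\le\id A[G]$. For countable $A$ this follows from Proposition \ref{p:flat} below.

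Let $A$ be a field with prime field $k$. The $k[G]$-module $k^G$ of all functions $G\to k$ is injective and contains the constants. As in \cite{GG}, an injective $A[G]$-module $I$ is a summand of $I\otimes_kk^G$, whose projective dimension is at most $\pd_{k[G]}k^G$. Hence
\[\spli A[G]\le\spli k[G]=\id k[G]\le\id A[G].\]

\begin{proposition}\label{p:flat}
Let $A$ be a countable ring and $R=A[G]$, and suppose that $\id R\le n$. Then:
\begin{enumerate}
\item every injective right $R$-module has flat dimension at most $n$;
\item every $R$-module of flat dimension at most $n$ has projective dimension at most $n$.
\end{enumerate}
\end{proposition}

The main point is (2) for uncountable $G$. Part (1) is close to results of \cite{Em}, and the countable case is in the spirit of Lawrence's theorem that countable self-injective rings are quasi-Frobenius \cite{La}.

\smallskip
\emph{Proof of} (1). Suppose first that $G$ is countable. Let $P$ be a resolution of a countable module $N$ by countably generated free modules. With $R$ discrete, $\Gamma^i=\Hom_R(P_i,R)$ is a Polish group in the product topology, and the cocycles $Z^i$ form a closed subgroup. For $i\ge n$ the map $\delta\colon\Gamma^i\to Z^{i+1}$ is continuous and onto. It is therefore open, by the open mapping theorem for Polish groups.

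Every injective right module is a summand of some $I=\Hom_\Z(R,D)$ with $D$ a divisible group. Now $I\otimes_RP_i$ is the group of continuous homomorphisms from $\Gamma^i$ to the discrete group $D$. A cycle $u\in I\otimes_RP_{n+1}$ vanishes on $\delta\Gamma^n=Z^{n+1}$, so $u=u'\delta$ with $u'\colon Z^{n+2}\to D$ continuous. The map $u'$ kills the intersection of $Z^{n+2}$ with an open subgroup of $\Gamma^{n+2}$. Since $D$ is divisible, $u'$ extends continuously to $\Gamma^{n+2}$, and $u$ is a boundary. Thus $\Tor_{n+1}(I,N)=0$ for all countable $N$, and $\fd I\le n$.

We note another consequence of openness. A homomorphism $P_i\to R^{(\mathbb N)}$ is a null sequence in $\Gamma^i$, and null sequences in $Z^{n+1}$ lift to null sequences in $\Gamma^n$. Hence
\begin{equation}\label{e:free}
H^{n+1}(P;F)=0\quad\text{for every free module }F.
\end{equation}

For arbitrary $G$, (1) follows from \eqref{e:sub}: injective modules remain injective over $A[H]$ for each countable subgroup $H$, and $\Tor^{A[G]}$ is the direct limit of the $\Tor^{A[H]}$.

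\smallskip
\emph{Closed sets.} The following notation serves for the rest of the paper. Let $A$ be countable, let $R=A[G]$, and let $P\to L$ be a free resolution of an $R$-module, with a homogeneous basis $B$. Suppose that $X\subseteq G\sqcup B$ and that $G_X=G\cap X$ is a subgroup. We write $P_X$ for the $A[G_X]$-span of $B\cap X$, and $P(X)=R\otimes_{A[G_X]}P_X$ for its $R$-span.

Fix a countable family of set maps $P\to P$, containing $\partial$ and a map $\sigma$ such that $\partial\sigma x=x$ for every boundary $x$. Call $X$ \emph{closed} if $G_X$ is a subgroup and $P_X$ is stable under these maps. We may enlarge the family when convenient.

Intersections of closed sets are closed, and so are unions of chains. Every subset of infinite cardinality $\lambda$ lies in a closed set of cardinality $\lambda$. If $X$ is closed, then $P_X$ is a free resolution of an $A[G_X]$-submodule $L_X$ of $L$, and $P(X)$ is a free resolution of $L(X)=R\otimes_{A[G_X]}L_X$.

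\smallskip
\emph{Proof of} (2). We use induction on $\kappa=|G|+\aleph_0$. Let $\fd L\le n$. The module $L$ has a continuous filtration by pure submodules whose factors have cardinality at most $\kappa$, and these factors again have flat dimension at most $n$. By Auslander's lemma \cite{Au}, a bound on the projective dimension of the factors of a continuous filtration holds for the whole module. So we may assume $|L|\le\kappa$ and choose $P\to L$ with $|B|\le\kappa$.

We must show that the flat module $C=P_n/\partial P_{n+1}$ is projective. It suffices to prove that $\pd C\le1$ and that \eqref{e:free} holds, since $H^{n+1}(P;F)=\Ext^1(C,F)$. If $\kappa=\aleph_0$, both are known, because a countably presented flat module has projective dimension at most $1$.

Let $\kappa>\aleph_0$. Then $n\ge1$: otherwise the countable case would make $A[H]$ left perfect for a countably infinite subgroup $H$, contrary to \cite[Theorem 3]{Re} and \cite{Wo}. We may thus identify $C$ with $\partial P_n$.

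By Villamayor's criterion \cite[(4.23)]{Lam}, flatness of $C$ means that each element $x=\sum r_jb_j$ of $\partial P_{n+1}$, with $b_j\in B$, equals $\sum r_jy_j$ for some $y_j\in\partial P_{n+1}$. Add the maps $x\mapsto y_j$ to our family. The same criterion then gives $\fd L_X\le n$ for every closed $X$. If $|X|<\kappa$, then \eqref{e:sub} and the induction hypothesis give $\pd L_X\le n$. So $C(X)=\partial P_n(X)$ is a projective submodule of $C$.

Suppose that $\kappa$ is singular. We use Shelah's singular compactness theorem in the following form (\cite[IV.3.7]{EM}, \cite[Theorem 7.29]{GT}). A $\kappa$-generated module is projective if, for each regular uncountable $\lambda<\kappa$, it has a family of ${<}\lambda$-generated projective submodules which contains $0$, is closed under unions of well-ordered chains of length $<\lambda$, and covers every subset of cardinality $<\lambda$. Apply this to $C\oplus R^{(G\sqcup B)}$, taking $0$ and the submodules $C(X)\oplus R^{(X)}$ with $X$ closed and $|X|<\lambda$. The second summand ensures that a chain of these submodules comes from a chain of closed sets. Hence $C$ is projective.

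Suppose that $\kappa$ is regular. Write $G\sqcup B$ as the union of a continuous increasing chain $(X_\alpha)_{\alpha<\kappa}$ of closed sets of cardinality $<\kappa$, and put $P^\alpha=P(X_\alpha)$. The projective modules $C(X_\alpha)$ filter $C$, so $\pd C\le1$ by Auslander's lemma. For $F$ free we have $H^{n+1}(P^\alpha;F)=0$, and so for $\beta>\alpha$
\[H^{n+1}(P^\beta/P^\alpha;F)=\operatorname{coker}\bigl(H^n(P^\beta;F)\to H^n(P^\alpha;F)\bigr).\]
Let $S$ be the set of $\alpha$ for which this group is nonzero for some $\beta$ and some free $F$. It stays nonzero when $\beta$ increases. Passing to a subchain indexed by a club, we may therefore assume that $\beta=\alpha+1$ works for every $\alpha\in S$.

For $\alpha\in S$ choose a cocycle $\varphi_\alpha$ representing a nonzero class. Its values lie in a free summand of rank $<\kappa$. Put $\varphi_\alpha=0$ for $\alpha\notin S$. Apply Lemma \ref{l:diag} below with $m=n+1$, $V=A$ and all $v_\alpha=1$. Since $H^{n+1}(P;R)=0$, some club is disjoint from $S$. For $\alpha<\beta$ in this club, a primitive on $P^\alpha$ of a cocycle $P_{n+1}\to F$ extends to a primitive on $P^\beta$. Transfinite induction gives \eqref{e:free} and completes the proof.

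\smallskip
The lemma adapts a diagonal argument of Eklof and Fuchs \cite{EF}. They use the summands of a large direct sum, where we use the cosets of small subgroups. If $\varphi$ takes values in a free module $F$ with basis $E$, and $v$ belongs to an $A$-module $V$, we write $v\varphi$ for the composite of $\varphi$ with the $R$-linear map $F\to V[G]^{(E)}$ that sends $e\in E$ to $1\otimes v$ in coordinate $e$.

\begin{lemma}\label{l:diag}
Let $|G|=\kappa$ be regular and uncountable. Let $G\sqcup B$ be the union of a continuous increasing chain $(X_\alpha)_{\alpha<\kappa}$ of closed sets of cardinality $<\kappa$, and put $P^\alpha=P(X_\alpha)$. Suppose that $m\ge1$ and that $H^m(P^\alpha;F)=0$ for all $\alpha$ and all free $F$. For each $\alpha$, let $\varphi_\alpha$ be an $m$-cocycle on $P^{\alpha+1}/P^\alpha$ with values in a free module $F_\alpha$ of rank $<\kappa$.

Then for every $A$-module $V$ there is an additive map $v\mapsto c_v$ from $V^\kappa$ to the cocycles $P_m\to V[G]$ with this property: if $c_v$ is a coboundary, then $v_\alpha\varphi_\alpha$ is a coboundary on $P^{\alpha+1}/P^\alpha$ for all $\alpha$ in a club.
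\end{lemma}

We first build a cocycle $c\colon P_m\to\bigoplus F_\alpha$ with $c(P^\alpha_m)\subseteq\bigoplus_{\gamma<\alpha}F_\gamma$. Start with $0$ on $P^0$ and take unions at limits. Once $c$ is defined on $P^\alpha$, it is a coboundary there, so it extends to a cocycle on $P^{\alpha+1}$ with values in $\bigoplus_{\gamma<\alpha}F_\gamma$. Add $\varphi_\alpha$ to this extension.

Let $E_\alpha$ be the basis of $F_\alpha$. Choose recursively subgroups $H_\alpha$ of cardinality $<\kappa$ and elements $g_e\in G$, for $e\in E_\alpha$, as follows. The subgroup $H_\alpha$ contains $G_{X_{\alpha+1}}$, all previously chosen $g_e$, and all group elements occurring in $c(b)$ for $b\in B\cap X_{\alpha+1}$. The cosets $H_\alpha g_e$, for $e\in E_\alpha$, are distinct and different from $H_\alpha$.

Let $c_v$ be the composite of $c$ with the map sending $e\in E_\alpha$ to $g_e\otimes v_\alpha$. Let $\pi_\alpha\colon V[G]\to V[G]^{(E_\alpha)}$ send $hg_e\otimes w$ to $h\otimes w$ in coordinate $e$, for $h\in H_\alpha$ and $e\in E_\alpha$, and let it vanish on the other cosets of $H_\alpha$. This map is $A[H_\alpha]$-linear, and $\pi_\alpha c_v(b)=v_\alpha\varphi_\alpha(b)$ for $b\in B\cap X_{\alpha+1}$ of degree $m$.

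Suppose $c_v=\delta\psi$. For $\alpha$ in a club, $\psi(b)$ is supported in $G_{X_\alpha}$ whenever $b\in B\cap X_\alpha$. For such $\alpha$, define an $R$-linear cochain $\psi_\alpha$ on $P^{\alpha+1}$ by $\psi_\alpha(b)=\pi_\alpha\psi(b)$ on basis elements. It vanishes on $P^\alpha$. It agrees with $\pi_\alpha\psi$ on the subcomplex $P_{X_{\alpha+1}}$, so $\delta\psi_\alpha=v_\alpha\varphi_\alpha$. This proves the lemma.

\smallskip
Theorem \ref{t:main} contains the finiteness assertion in Renault's theorem. Indeed, if $\id A[G]=0$, then $k^G$ is a projective module with a nonzero fixed vector, so $G$ is finite. Dimension one can also be described explicitly. For the Gorenstein cohomological dimension over $\Z$, the corresponding statement is in \cite{BDT}.

\begin{corollary}
If $\id A[G]\le1$ for some ring $A$, then $G$ acts on a tree with finite stabilizers. The converse holds when $A$ is a field.
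\end{corollary}

By Theorem \ref{t:main} there is a free resolution $0\to P_1\to P_0\to k^G\to0$. The preimage $W$ of the constant function $1$ is a $G$-stable coset of $P_1$ not containing $0$, so its points have finite stabilizers. Write $P_1=V[G]\subseteq V^G$. As $H^1(G,V^G)=0$, the $G$-set $W$ is isomorphic to a $G$-stable almost equality class in $V^G$. By the almost stability theorem \cite[III.8.5]{DD}, such a class is the vertex set of a $G$-tree. For the converse, tensor the chain complex of the tree with an arbitrary module, and use that $A[G]$ is injective over $A[U]$ for each finite subgroup $U$.

\section{Group rings of amenable groups}

Renault disposes of infinite locally finite groups by passing to an infinite abelian subgroup. We use an invariant mean instead, which allows us to detect the cardinality of $G$. For $n\le1$, the bound on $\cd_AG$ below follows from Dunwoody's description of groups of dimension one \cite{DD}. For larger $n$ it was known for abelian groups and some related classes, and it was known to be consistent with ZFC for locally finite groups \cite{KT}; see the account in \cite[\S1]{DKLT}.

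\begin{theorem}\label{t:amen}
Let $G$ be an amenable group with $|G|\ge\aleph_n$, and let $A$ be any ring. Then $\id A[G]\ge n+1$ and $\cd_AG\ge n+1$.
\end{theorem}

Free groups show that amenability cannot simply be dropped. Theorem \ref{t:lf} will show that the bound is attained for every $n$.

Take $k$ as in Theorem \ref{t:main}(b). Then $\id A[G]\ge\spli k[G]\ge\pd k^G$. Also $\cd_AG\ge\pd_{k[G]}k$, because each $k[G]$-module $N$ is a $k[G]$-summand of the $A[G]$-module $A\otimes_\Z N$. So the theorem is a consequence of the next statement.

\begin{proposition}\label{p:fixed}
Let $G$ be amenable with $|G|\ge\aleph_n$, and let $k$ be a prime field. A $k[G]$-module $L$ with a nonzero fixed vector has $\pd L\ge n+1$.
\end{proposition}

We need two lemmas, the first of which holds all the uses of amenability.

\begin{lemma}\label{l:mean}
Let $H$ be a subgroup of an amenable group $G$, and let $k$ be a field.
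\begin{enumerate}
\item If $K_1,\dots,K_n$ are subgroups containing $H$ with $[K_i:H]>n$, then the natural map $k[G/H]\to\bigoplus_ik[G/K_i]$ is not injective.
\item If $H$ is infinite, $z\in k[G/H]$, and $U\subseteq G$ is finite and nonempty, then there is a nonzero $y\in k[G]$ such that $yz=0$ and the sets $dU$, for $d$ in the support of $y$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

Let $\mu$ be a right invariant, finitely additive probability measure on the subsets of $G$. In a vector space with a given basis, any $r$ linearly independent vectors involve at least $r$ basis elements. So by the marriage theorem for families of finite sets \cite{Ha}, the supports of a linearly independent family have distinct representatives.

(1) If the map is injective, we obtain a partition of $G/H$ into $n$ parts such that the $i$th part maps injectively to $G/K_i$. Let $S_i\subseteq G$ be the preimage of the $i$th part. Take $t_0,\dots,t_n\in K_i$ in distinct left cosets of $H$. For each $g\in G$, at most one of the $gt_j$ lies in $S_i$. Hence the sets $S_it_j^{-1}$ are disjoint, and $\mu(S_i)\le1/(n+1)$. This is impossible, since $S_1,\dots,S_n$ cover $G$.

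(2) Let $D\subseteq G$ be maximal such that the sets $dU$, $d\in D$, are disjoint. Then $G=DUU^{-1}$, so $\mu(D)>0$. Let $u_1H,\dots,u_sH$ be the support of $z$. If the vectors $dz$, $d\in D$, were independent, we could write $D=D_1\cup\dots\cup D_s$ with $d\mapsto du_jH$ injective on $D_j$. The infinitely many sets $D_ju_jh$, $h\in H$, would then be disjoint, giving $\mu(D_j)=0$ for all $j$. So there is a linear relation among the $dz$, and it provides $y$.

\smallskip
In the second lemma, either $A$ is a prime field and $\ell\in L$ is a nonzero fixed vector, or $A=L=\Z$ and $\ell=1$. We take a free resolution $P\to L$ and include among the maps defining closed sets a constant map whose value is a preimage of $\ell$. Thus $\ell\in L_X$ for every closed $X$. The descent through smaller and smaller closed sets is borrowed from the dimension arguments of Osofsky \cite{Os} and Mitchell \cite{Mi}.

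\begin{lemma}\label{l:cube}
Let $G$ be amenable and $n\ge1$. Let $X_n$ be a closed set such that $|G_{X_n}|\ge\aleph_{n-1}$ and $[G:G_{X_n}]>n$. Then there are closed sets $X_1,\dots,X_{n-1}$ such that $H=\bigcap_{i=1}^nG_{X_i}$ is infinite and the complex of free modules
\[Q=P\big/\bigl(P(X_1)+\dots+P(X_n)\bigr)\]
has the following property: $H_n(Q)$ contains a copy of a nonzero submodule of $A[G/H]$, and is equal to it if $L=A$. For $i<n$, the $P_{X_i}$ can be made stable under any further countable family of maps.
\end{lemma}

Put $W_i=G\cap X_i\cap\dots\cap X_n$. Choose a set $T_n$ of $n+1$ elements of $G$ in distinct left cosets of $W_n$. For $i=n-1,\dots,1$ in turn, we have $|W_{i+1}|\ge\aleph_i$. Choose $X_i$ of cardinality $\aleph_{i-1}$, closed for the enlarged family, and containing $T_{i+1},\dots,T_n$ and $\aleph_{i-1}$ elements of $W_{i+1}$. Then $|W_i|=\aleph_{i-1}$, so we can choose a set $T_i$ of $n+1$ elements of $W_{i+1}$ in distinct left cosets of $W_i$.

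The group $H=W_1$ is infinite. The group $K_i=G\cap\bigcap_{j\ne i}X_j$ contains $T_i$, so $[K_i:H]>n$. By Lemma \ref{l:mean}(1), applied over $\Q$ if $A=\Z$, the kernel $Z$ of $A[G/H]\to\bigoplus A[G/K_i]$ is nonzero.

For $S\subseteq\{1,\dots,n\}$ put $X_S=\bigcap_{i\in S}X_i$, with $X_\emptyset=G\sqcup B$. The Mayer--Vietoris sequence of complexes
\[0\to\bigoplus_{|S|=n}P(X_S)\to\dots\to\bigoplus_{|S|=1}P(X_S)\to P\to Q\to0\]
is exact, as one checks for each element of $B$ separately. Each $P(X_S)$ is a resolution of $L(X_S)$. Therefore
\[H_n(Q)=\ker\Bigl(L(X_{\{1,\dots,n\}})\to\bigoplus_{|S|=n-1}L(X_S)\Bigr).\]
The map $gH\mapsto g\otimes\ell$ embeds $A[G/H]$ in $L(X_{\{1,\dots,n\}})$ and takes $Z$ into this kernel. If $L=A$, the kernel is $Z$ itself. The lemma is proved.

\smallskip
\emph{Proof of Proposition} \ref{p:fixed}. For $n=0$, note that a free module over an infinite group has no nonzero fixed vector. Let $n\ge1$ and suppose $\pd L\le n$. Choose a free resolution $P$ with $P_i=0$ for $i>n$, and a closed set $X_n$ with $|G_{X_n}|=\aleph_{n-1}$. In Lemma \ref{l:cube} we now have $H_n(Q)\subseteq Q_n$. Hence some nonzero $z\in k[G/H]$ has the same annihilator as an element $\zeta$ of the free module $Q_n$. Let $U$ be the set of group elements occurring in $\zeta$. Lemma \ref{l:mean}(2) gives $y$ with $yz=0$. But $y\zeta\ne0$, because the translates of $\zeta$ involved have disjoint supports. This contradiction proves the proposition.

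\section{Group rings of locally finite groups}

Holt conjectured that a locally finite group of cardinality $\aleph_n$ has cohomological dimension $n+1$ over suitable fields, and he predicted the size of its cohomology with induced coefficients \cite{Ho,KT}. Parts (a) and (b) below are the general forms stated by Dicks, Kropholler, Leary and Thomas \cite[Conjectures 1.6 and 1.7]{DKLT}, who proved them for $n\le1$. Part (b) also gives the case of Hirsch length zero in \cite[Conjecture III.1]{BK}. The upper bound $n+1$ for the Gorenstein cohomological dimension, with abelian examples attaining it, appears in \cite{St}.

\begin{theorem}\label{t:lf}
Let $G$ be a locally finite group of cardinality $\aleph_n$.
\begin{enumerate}
\item[(a)] For every abelian group $M$, the group $H^{n+1}(G,M[G])$ contains a copy of $M^{\aleph_n}$ and has cardinality $|M|^{\aleph_n}$.
\item[(b)] If the orders of the finite subgroups of $G$ are invertible in the ring $A$, then $\cd_AG=n+1$.
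\item[(c)] If $A$ is left Noetherian, then $\id A[G]=\id A+n+1$.
\end{enumerate}
\end{theorem}

Call a $G$-module $Y$ \emph{locally acyclic} if $H^i(U,Y)=0$ for all $i>0$ and all finite subgroups $U$. The modules $M[G]$ are examples. By \cite[Theorem 3.10]{DKLT}, for $G$ locally finite of cardinality $\aleph_n$,
\begin{equation}\label{e:top}
H^i(G,Y)=0\quad\text{if $i>n+1$ and $Y$ is locally acyclic.}
\end{equation}
Together with Theorem \ref{t:amen}, this proves (b).

\smallskip
(a) $\Rightarrow$ (c). By \eqref{e:sub} we may assume that $d=\id A$ is finite. If $I$ is an injective $A$-module, then $I[G]$ is injective over $A$, as $A$ is Noetherian. So for any $A[G]$-module $N$,
\[\Ext^i_{A[G]}(N,I[G])=H^i(G,\Hom_A(N,I[G])).\]
The coefficient module on the right is coinduced over each finite subgroup, so \eqref{e:top} gives $\id I[G]\le n+1$. An injective resolution of $A$ of length $d$ now yields $\id A[G]\le d+n+1$.

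Conversely, take a finitely generated $A$-module $N$ with $M=\Ext^d_A(N,A)\ne0$, and let $G$ act trivially on it. Since $N$ has a resolution by finitely generated free $A$-modules, there is a spectral sequence
\[H^p\bigl(G,\Ext^q_A(N,A)[G]\bigr)\Longrightarrow\Ext^{p+q}_{A[G]}(N,A[G]).\]
Its terms vanish for $p>n+1$ and for $q>d$. Hence $\Ext^{d+n+1}_{A[G]}(N,A[G])$ is isomorphic to $H^{n+1}(G,M[G])$, which is nonzero by (a).

\smallskip
\emph{Proof of} (a). There are at most $|M|^{\aleph_n}$ cochains, so only the embedding needs proof. For $n=0$ it is \cite[Theorem 4.5]{DKLT}. Let $n\ge1$ and $\kappa=\aleph_n$. Take a free resolution $P\to\Z$ with $|B|\le\kappa$, and define closed sets as for Lemma \ref{l:cube}. Choose a chain $(X_\alpha)$ as in Lemma \ref{l:diag} such that the groups $G_\alpha=G_{X_\alpha}$ have cardinality $\aleph_{n-1}$ and $[G_{\alpha+1}:G_\alpha]>n$. By \eqref{e:top}, the hypothesis of that lemma holds with $m=n+1$.

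Apply Proposition \ref{p:rel} below to the group $G_{\alpha+1}$, its resolution $P_{X_{\alpha+1}}$ and the closed set $X_\alpha$. Induce the resulting cocycle to $G$. We obtain a cocycle $\varphi_\alpha$ on $P^{\alpha+1}/P^\alpha$, with values in a free module which we may take of rank $<\kappa$. For $0\ne v\in M$, the cocycle $v\varphi_\alpha$ is not a coboundary: a primitive, projected from $M[G]$ to $M[G_{\alpha+1}]$, would contradict the proposition.

By Ulam's theorem, $\kappa$ is the disjoint union of stationary sets $S_\xi$, $\xi<\kappa$. For $w\in M^\kappa$ put $v_\alpha=w_\xi$ when $\alpha\in S_\xi$. If $w\ne0$, then $v_\alpha\ne0$ on a stationary set, so by Lemma \ref{l:diag} the cocycle $c_v$ is not a coboundary. Thus $w\mapsto[c_v]$ is the required embedding.

\begin{proposition}\label{p:rel}
Let $n\ge1$, let $G$ be locally finite, and let $P\to\Z$ be a free resolution over $\Z[G]$. Let $X$ be a closed set with $|G_X|=|G|=\aleph_{n-1}$ and $[G:G_X]>n$, and put $P'=P/P(X)$. There is a cocycle $\varphi\colon P'_{n+1}\to F$, with $F$ free, such that $v\varphi$ is not a coboundary for any nonzero element $v$ of any abelian group $M$.
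\end{proposition}

Put $\Omega=\partial P'_{n+1}$ and $Y=\Omega\otimes\Z^G$, with the diagonal action. Consider the cocycle $\theta\colon P'_{n+1}\to Y$ given by $\theta(x)=\partial x\otimes1$. Choose an exact sequence $0\to Y'\to F\to Y\to0$ with $F$ free. Over each finite subgroup, $F$ and $Y$ are induced and have zero Tate cohomology, so $Y'$ is locally acyclic. By \eqref{e:top}, $H^{n+1}(G_X,Y')=0=H^{n+2}(G,Y')$, whence $H^{n+2}(P';Y')=0$. Therefore $\theta$ lifts to a cocycle $\varphi\colon P'_{n+1}\to F$.

Suppose that $v\varphi$ is a coboundary, with $0\ne v\in M$. Then there is a $G$-map $\psi\colon P'_n\to M\otimes\Omega\otimes\Z^G$ with $\psi(\omega)=v\otimes\omega\otimes1$ for $\omega\in\Omega$. Compose it with evaluation at the identity on $\Z^G$ and with the map induced by $\Omega\subseteq P'_n$. This gives an additive map $\rho\colon P'_n\to M\otimes P'_n$ with $\rho(\omega)=v\otimes\omega$ on $\Omega$.

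For each basis element $b$ of $P'_n$, write $\psi(b)$ as a finite sum $\sum m_j\otimes\omega_j\otimes f_j$, and let $\Omega_b$ be the submodule generated by the $\omega_j$. Then $\rho(\Z[G]b)$ lies in the image of $M\otimes\Omega_b$. Apply Lemma \ref{l:cube} with $X_n=X$, the further maps being those that send $b$ to lifts in $P_n$ of its elements $\omega_j$. Then $\rho$ induces an additive map $\bar\rho\colon Q_n\to M\otimes Q_n$ such that
\begin{equation}\label{e:rho}
\bar\rho(q)=v\otimes q\quad\text{for }q\in\partial Q_{n+1}.
\end{equation}

The module $H_n(Q)$ is a nonzero submodule of $\Z[G/H]$, so it is free abelian. Let $z$ be a member of one of its $\Z$-bases, represented by a cycle $\zeta\in Q_n$. As $\zeta$ involves only finitely many $b$, there is a finitely generated submodule $J_0\subseteq\partial Q_{n+1}$ such that $\bar\rho(\Z[G]\zeta)$ lies in the image of $M\otimes J_0$. Let $J/J_0$ be the torsion subgroup of $Q_n/J_0$, and put $N=Q_n/J$. Since $Q_{n-1}$ and $H_n(Q)$ are torsion-free, $J\subseteq\partial Q_{n+1}$.

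Let $p$ be a prime dividing the order of $v$, or any prime if this order is infinite. Let $\bar\zeta$ be the image of $\zeta$ in $N/pN$. It is nonzero, for if $\zeta\in J+pq$, then $q$ is a cycle and $z$ is divisible by $p$ in $H_n(Q)$.

Suppose that $y\in\Z[G]$ and $yz=0$. Then $y\zeta\in\partial Q_{n+1}$, so \eqref{e:rho} and the choice of $J_0$ show that $v\otimes y\zeta$ is zero in $M\otimes N$. As $N$ is torsion-free, it is already zero in $\Z v\otimes N$. Thus
\begin{equation}\label{e:ann}
yz=0\quad\Longrightarrow\quad y\bar\zeta=0.
\end{equation}

Finally, let $U$ be a finite subgroup containing all group elements that occur in $\zeta$ and in a finite generating set of $J_0$. The module $Q_n$ is a direct sum of abelian groups indexed by the cosets $gU$, and $J_0$ and $J$ respect this decomposition. So $N/pN$ decomposes in the same way, with $g\bar\zeta$ in the summand indexed by $gU$. Lemma \ref{l:mean}(2), over $\Q$, gives $y\ne0$ with $yz=0$ whose support meets each coset $gU$ at most once. Scale $y$ so that its coefficients are integers with greatest common divisor $1$. Then $y\bar\zeta\ne0$, contrary to \eqref{e:ann}. This proves the proposition and Theorem \ref{t:lf}.

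\begin{remark}
For a locally finite group with $|G|\ge\aleph_\omega$, both $\id A[G]$ and $\cd_AG$ are infinite by Theorem \ref{t:amen}. The Noetherian hypothesis in (c) cannot be omitted: if $k$ is a field, $T$ and $G$ are countably infinite locally finite groups, and $A=k[T]$, then $\id A=\id A[G]=1$.

Holt also conjectured that $H^i(G,M[G])=0$ for $i\le n$ when $G$ is locally finite of cardinality $\aleph_n$. This is known for $i\le1$ (see \cite[1.5]{DKLT}). We have not proved it for $2\le i\le n$, and none of the results above depends on it.
\end{remark}

\end{document}
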